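# Minimising tempering variance without instantaneous mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-dimensional asymptotic variance of simulated tempering when the sampler used at each temperature is imperfect and the target need not be a product. The temperature converges to a diffusion on a tree of modes, with a speed that depends on the autocorrelations of the energy. The acceptance rate 0.234 is then no longer exactly optimal, but we prove that it is always within 1.6% of optimal. We also find the least variance attainable by any rule for updating the temperature, reversible or not. It is the square of a thermodynamic length, it bounds parallel tempering as well, and a reversible overrelaxation move approaches it.

## 1. Introduction

A Markov chain Monte Carlo (MCMC) algorithm estimates the mean of a functional $f$ by averaging it along a chain $\{Z_n\}$. Its efficiency is measured by the asymptotic variance
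$$\operatorname{AV}(f)=\lim_{n\to\infty}\frac1n\operatorname{Var}\Big(\sum_{i=1}^n f(Z_i)\Big),$$
computed in stationarity. For multimodal targets, the standard algorithms are simulated tempering [15] and parallel tempering [7]. Both alternate a *local move* at a fixed temperature with a *temperature move*. The basic design question is which temperature move gives the smallest variance.

Following work in physics [12], Atchadé, Roberts and Rosenthal [3] showed that the expected squared jump in temperature is largest when the temperatures are spaced to give acceptance rate 0.234. Roberts and Rosenthal [17] proved a diffusion limit for simulated tempering, and showed that the same spacing maximises its speed. They later found that a non-reversible temperature move raises the best speed from 1.33 to 1.89, in standard units [18]. A limit with several modes was obtained in [19], for a related algorithm.

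All of these results assume a product target, or a mixture of products. They also assume that the local move mixes instantaneously. The theory of non-reversible parallel tempering [22] rests on a similar hypothesis, that successive energies are independent, and this can fail badly in examples [21]. Spectral gap bounds such as [6] allow realistic local moves, but they lose too much to identify a best algorithm.

In physics, slow local dynamics are described by the friction metric of Sivak and Crooks [20], an integrated autocovariance of the energy. Lindahl, Lidmar and Hess [13] argued, by a linear-response calculation, that such a metric acts as an inverse diffusion coefficient in extended-ensemble simulations; see also [10]. We know of no corresponding limit theorem.

In this paper we drop both the product form and the instantaneous mixing. We first prove (Theorem 1) a diffusion limit, together with convergence of the asymptotic variances of the actual chains. We then show (Theorem 8) that the speed $s$ of the limit, for a ladder with standardised spacing $\delta$, satisfies
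$$\frac1{h(\delta)}+\frac{\tau-1}4\ \le\ \frac1s\ \le\ \frac1{h(\delta)}+\kappa(\delta)\frac{\tau-1}4,\qquad h(\delta)=2\delta^2\Phi(-\delta/2).$$
Here $\tau$ is the integrated autocorrelation time of the energy, and $\kappa$ is a universal function. At acceptance rate 0.234 we have $\kappa<1.016$. So the 0.234 rule is nearly optimal however slow the local move is.

Finally, we compare all possible temperature moves (Theorems 9 and 10). None has an effective speed above $4/\tau$, whether or not it is reversible, and overrelaxation of the temperature approaches this value. This identifies the least possible variance. No tempering algorithm improves on a suitably weighted 0.234 ladder by a factor of more than $1.02+2/\inf\tau$.

The proofs use the corrector method of Kipnis and Varadhan [11], the forward–backward martingales of Lyons and Zheng [14], and Jarzynski's identity [9, 16]. Convergence of Dirichlet forms was applied to optimal scaling in [24].

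## 2. Simulated tempering diffusion limit

For each dimension $d$, let $\pi_\beta(dx)\propto e^{-\beta H(x)}\lambda(dx)$ be probability measures on a standard Borel space $\mathcal X$. The target is $\pi_1$, and the inverse temperature $\beta$ ranges over a fixed interval $[\chi,1]$. We usually suppress $d$ in the notation. Limits are taken as $d\to\infty$, and $c,C$ denote positive constants independent of $d$.

Fix $q\ge1$ and $\beta_c\in(\chi,1)$. Partition $\mathcal X$ into *modes* $\mathcal X_1,\dots,\mathcal X_q$, and put $\mathcal X_0=\mathcal X$. The modes will communicate only when $\beta\le\beta_c$. The unimodal case is $q=1$.

Let $\mathbb T$ be the tree formed by a trunk $\{0\}\times[\chi,\beta_c]$ and branches $\{e\}\times(\beta_c,1]$, $1\le e\le q$, joined at $\beta_c$. Points other than the junction and the ends are called *interior*. A pair $(\beta,x)$ determines a point $Y(\beta,x)\in\mathbb T$, namely $(0,\beta)$ if $\beta\le\beta_c$, and $(e,\beta)$ if $\beta>\beta_c$ and $x\in\mathcal X_e$. For $y=(e,\beta)$ we write $\pi_y=\pi_\beta(\cdot\mid\mathcal X_e)$.

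Let $P_\beta$ be the kernel of the local move, jointly measurable in $\beta$ and $x$. We assume:

**(A1)** $d^{-1}\operatorname{Var}_{\pi_\beta}(H)\to I(\beta)$ uniformly on a neighbourhood of $[\chi,1]$, and $\pi_\beta(\mathcal X_e)\to p_e(\beta)$ uniformly on $[\beta_c,1]$. The limits are continuous and positive. We set $p_0=1$.

**(A2)** $P_\beta$ is reversible for $\pi_\beta$ and nonnegative definite. It preserves each mode when $\beta>\beta_c$. For each $y=(e,\beta)\in\mathbb T$, its spectral gap on $L^2(\pi_y)$ is at least a fixed $\gamma>0$.

**(A3)** For each interior $y=(e,\beta)$ there is a sequence $\rho=\rho_y$ with the following property. Let $\beta_0,\dots,\beta_k$ be deterministic, converge to $\beta$, and lie within $O(d^{-1/2})$ of each other. Let $X_0\sim\pi_{(e,\beta_0)}$ and $X_i\sim P_{\beta_i}(X_{i-1},\cdot)$. Then the variables $(H(X_i)-\mathbf EH(X_i))/\sqrt{dI(\beta)}$ converge jointly in law to a centred Gaussian vector with covariances $\rho(|i-j|)$.

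Assumption (A1) excludes the exponential drift of mode weights that makes tempering slow [23]. In (A2), $\gamma$ may be arbitrarily small, whereas instantaneous mixing means $\gamma=1$. Assumption (A3) is a central limit theorem for the energy. Section 5 verifies all three for several classes of models, including Gibbs sampling of the Ising model above its critical temperature.

By (A2), and the moment bounds in Section 2.1, $\rho_y(j)=\int r^j\mu_y(dr)$ for a probability measure $\mu_y$ on $[0,1-\gamma]$. Since (A3) applies along every convergent sequence of temperatures, $\rho_y(j)$ is continuous at interior points. Hence so is
$$\tau(y)=1+2\sum_{j\ge1}\rho_y(j)\in[1,2/\gamma].$$

Simulated tempering has stationary law $\Pi(d\beta,dx)=W_d(d\beta)\pi_\beta(dx)$. As in [17], the normalising constants are taken as known. One iteration is a temperature move $T$ followed by the local move $P$. We write $Z_n=(\beta_n,X_n)$ for the chain and $Y_n=Y(Z_n)$. Fix a continuous positive probability density $w$ on $[\chi,1]$. We consider two temperature moves.

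*Ladder.* Let $\ell$ be continuous and positive. The levels include $\chi$, $\beta_c$ and $1$. Uniformly in the level $\beta$, the spacing is $(1+o(1))\ell(\beta)/\sqrt d$, and the $W_d$-mass is $(1+o(1))w(\beta)\ell(\beta)/\sqrt d$. Each neighbouring level is proposed with probability $1/2$, and is accepted by the Metropolis rule. We put $\delta=\ell\sqrt I$.

*Overrelaxation.* Let $W_d(d\beta)=w(\beta)\,d\beta$ and $\theta\in[0,1)$. Let $\hat\beta(x)$ maximise the density $\pi_\beta(x)$ over $[\chi,1]$. Propose
$$\beta'=\hat\beta-\theta(\beta-\hat\beta)+\sqrt{\frac{1-\theta^2}{dI(\hat\beta)}}\;N(0,1),$$
and accept by the Metropolis–Hastings rule. This is Adler's move [1], applied to the temperature. For $\theta=0$ it approximates the Gibbs update of [5].

In both cases, proposals outside $[\chi,1]$ are rejected.

To describe the limit, fix an interior $y$ and define a kernel $\bar T$ on $\mathbb R$, reversible for $N(0,1)$. For the ladder, $\bar T$ is the Metropolis kernel with proposals $U\pm\delta$. For overrelaxation, $\bar T(U,\cdot)=N(-\theta U,1-\theta^2)$. The stationary mean squared jump of $\bar T$ is
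$$h=2\delta^2\Phi(-\delta/2)\qquad\text{or}\qquad h=2(1+\theta),$$
respectively. Let $\{\xi_n\}$ be a centred stationary Gaussian sequence with covariance $\rho_y$. Define recursively
$$U_n=\xi_n+\sum_{i=1}^n\rho_y(n-i+1)\Delta_i,\qquad U_n+\Delta_{n+1}\sim\bar T(U_n,\cdot),\tag{1}$$
using fresh randomness for each draw from $\bar T$. Put $S_n=\Delta_1+\dots+\Delta_n$, and define the *speed* by $s(y)=\lim_n\mathbf ES_n^2/n$.

We call a sequence of functionals $f_d(\beta,x)$ *admissible, with profile $\nu$*, if $\nu$ is a signed measure on $\mathbb T$ and
$$\Pi(f_d)=0,\quad \Pi|f_d|=O(1),\quad \Pi(f_d^2)=o(d),\quad \Pi\big(f_d\,\psi(Y)\big)\to\nu(\psi)\ \text{ for all }\psi\in C(\mathbb T).$$
Every centred sequence bounded in $L^2(\Pi)$ has an admissible subsequence. Estimators that use only the coldest level are also covered (see Section 4). Let $N_\nu(y)$ be the $\nu$-mass of the subtree lying on the cold side of $y$.

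Let $H^1(\mathbb T)$ be the space of absolutely continuous functions on $\mathbb T$ whose derivative in $\beta$ is square integrable.

**Theorem 1.** *Assume (A1)–(A3), and run either algorithm in stationarity. Then $s$ exists and is bounded away from $0$ and $\infty$. Let $m$ be the measure on $\mathbb T$ with density $m(y)=w(\beta)p_e(\beta)$.*

*(a) The process $\{Y_{\lfloor dt\rfloor}\}$ converges weakly in the Skorokhod topology to the stationary diffusion on $\mathbb T$ whose Dirichlet form on $L^2(m)$ is*
$$\mathcal D(\psi)=\frac12\int\frac sI\,(\psi')^2\,dm,\qquad\psi\in H^1(\mathbb T).$$

*(b) For every admissible sequence with profile $\nu$,*
$$\frac{\operatorname{AV}(f_d)}d\to V(\nu;s,w):=4\int_{\mathbb T}\frac{I\,N_\nu^2}{s\,m}\,dy.\tag{2}$$

**Remark.** With instantaneous mixing, $\rho(j)=0$ for $j\ge1$, and $s=h$. Taking a ladder with $q=1$ and $w\propto1/\ell$ then gives the diffusion of [17]. We keep $w$ separate from $\ell$ so that different ladders can be compared at the same stationary distribution.

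### 2.1. Proof of Theorem 1

Let $M(\beta)=\pi_\beta(H)$, and let $U_\beta=(H-M(\beta))/\sqrt{dI(\beta)}$ be the standardised energy. Recall that $M'(\beta)=-\operatorname{Var}_{\pi_\beta}(H)$. For $\beta'=\beta+\Delta/\sqrt{dI(\beta)}$, Taylor's theorem and (A1) give
$$\frac{d\pi_{\beta'}}{d\pi_\beta}=\exp\Big(-\Delta U_\beta-\frac{\Delta^2}2+o(1)\Big),\qquad U_{\beta'}=(1+o(1))U_\beta+\Delta+o(1),\tag{3}$$
uniformly in $\beta\in[\chi,1]$ and bounded $\Delta$. Near interior points, the first formula also holds after conditioning on $\mathcal X_e$, by continuity of $p_e$.

Integrating (3) shows that each exponential moment of $U_\beta$ under $\pi_y$ is bounded uniformly in $y$. It also shows that $U_\beta$ is asymptotically $N(0,1)$ under $\pi_y$ when $y$ tends to an interior point. Finally, $M(\hat\beta)=H$ unless $\hat\beta$ is an endpoint. Hence
$$\sqrt d\,|\beta-\hat\beta|\le C|U_\beta|,\qquad \sqrt{dI(\beta)}\,(\beta-\hat\beta)=U_\beta+o(1),\tag{4}$$
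where the second formula holds for bounded $U_\beta$ and for $\beta$ away from the endpoints.

We first identify the means, which (A3) leaves unspecified.

**Lemma 2.** *In the setting of (A3), suppose that $\sqrt{dI(\beta)}(\beta_i-\beta_{i-1})\to\Delta_i$. Then the variables $U_{\beta_n}(X_n)$, $n\le k$, have bounded exponential moments of all orders. They converge jointly in law to $\xi_n+\sum_{i\le n}\rho(n-i+1)\Delta_i$.*

*Proof.* The density of $X_n$ with respect to $\pi_{(e,\beta_n)}$ is bounded in every $L^p$. This follows by induction from (3), Hölder's inequality, and the fact that $P_\beta$ contracts $L^p$. The moment bounds follow. By (A3), along a subsequence the variables converge to $\xi_n+a_n$ for some constants $a_n$.

Invariance of each $P_{\beta_i}$ gives Jarzynski's identity,
$$\mathbf E\Big[g(X_n)\prod_{i=1}^n\frac{d\pi_{(e,\beta_i)}}{d\pi_{(e,\beta_{i-1})}}(X_{i-1})\Big]=\pi_{(e,\beta_n)}(g).$$
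Take $g=U_{\beta_n}$, so that the right side tends to $0$. The product has mean one, and by (3) its limit is proportional to $\exp(-\sum_i\Delta_i\xi_{i-1})$. Tilting by this factor shifts the mean of $\xi_n$ by $-\sum_i\Delta_i\rho(n-i+1)$. Hence $a_n=\sum_i\Delta_i\rho(n-i+1)$. ∎

**Lemma 3.** *Condition the tempering chain on $Y_0=y_d$, where $y_d$ tends to an interior point $y=(e,\beta)$. Then the increments $\sqrt{dI(\beta)}(\beta_i-\beta_{i-1})$, $i\le k$, converge jointly in law to the $\Delta_i$ of (1).*

*Proof.* Consider the probability of a given sequence of temperatures. For overrelaxation, consider instead its density in standardised units, with all moves accepted. This equals an expectation over the chain in (A3) with that schedule, of a product of $k$ bounded transition weights.

By (3) and (4), the $i$th weight differs by $o(1)$ from the weight of $\bar T$ for the step from $U$ to $U+\Delta_i$. Here $U=U_{\beta_{i-1}}(X_{i-1})$, and the error is uniform for bounded $U$. In particular, the acceptance probability for overrelaxation tends to one. By Lemma 2, the expectation converges to the corresponding probability or density for (1). The limit has total mass one, so Scheffé's lemma applies. ∎

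We next represent (1) by a Markov chain. Let $\omega$ be an isonormal Gaussian process on $L^2(\mu_y)$, and let $U=\omega(1)$. Let $\bar P$ be the Mehler kernel associated with multiplication by $r$ (see [8], Chapter 4). It replaces $\omega(g)$ by $\omega(rg)+\tilde\omega(\sqrt{1-r^2}\,g)$, with $\tilde\omega$ an independent copy. It is self-adjoint, and $0\le\bar P\le1-\gamma$ on centred functions.

Let $\bar T$ act on $U$ and leave the orthogonal coordinates fixed. A jump $\Delta$ in $U$ then adds $\Delta\,\mu_y(g)$ to $\omega(g)$. By linearity, alternating $\bar T$ and $\bar P$ from stationarity produces (1).

Put $\bar Q=\bar P^{1/2}$, $v_n=\mathbf ES_n^2$ and $b(U)=\mathbf E(\Delta_1\mid U_0=U)$. Write $\nabla G$ for the change in $G(\omega)$ during a stationary $\bar T$-step with jump $\Delta$.

**Lemma 4.** *As $n\to\infty$, $v_{n+1}-v_n\to s$ uniformly in $y$, where*
$$s=\min_{F}\Big\{\mathbf E\big(\Delta+\nabla\bar QF\big)^2+2\langle F,(1-\bar P)F\rangle\Big\}.\tag{5}$$
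*Moreover, with $B=\sum_{j\ge1}\mathbf E[b(\xi_0)b(\xi_j)]\le h/\gamma$,*
$$\frac1h\le\frac1s\le\frac1h+\frac{2B}{h^2}.\tag{6}$$

*Proof.* By reversibility, $b$ is centred, and the conditional mean of a jump given the state just after it is $-b$. So for $i\ge1$,
$$\mathbf E(\Delta_1\Delta_{1+i})=-\langle\bar Qb,(\bar Q\bar T\bar Q)^{i-1}\bar Qb\rangle.$$
This is at most $h(1-\gamma)^i$ in absolute value. Summing gives the uniform convergence, with
$$s=h-2\langle\bar Qb,(1-\bar Q\bar T\bar Q)^{-1}\bar Qb\rangle.$$
Reversibility also gives $\mathbf E(\Delta\nabla G)=-2\langle b,G\rangle$. Hence the expression in braces in (5) equals
$$h-4\langle\bar Qb,F\rangle+2\langle F,(1-\bar Q\bar T\bar Q)F\rangle,$$
whose minimum is $s$.

Taking $F=0$ gives $s\le h$. For the minimising $F$, the Cauchy–Schwarz inequality gives
$$h=\mathbf E\big[\Delta(\Delta+\nabla\bar QF)\big]+2\langle\bar Qb,F\rangle\le\sqrt{h+2B}\,\sqrt s,$$
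because $B=\langle\bar Qb,(1-\bar P)^{-1}\bar Qb\rangle$. ∎

We now return to the tempering chain, whose transition operator on $L^2(\Pi)$ is $TP$. Put
$$Q=P^{1/2},\qquad K=QTQ,\qquad \mathcal E(F,G)=\langle F,(1-K)G\rangle.$$
Then $K$ is a self-adjoint contraction, $Q(TP)^n=K^nQ$, and
$$\mathcal E(F):=\mathcal E(F,F)=\langle F,(1-P)F\rangle+\langle QF,(1-T)QF\rangle\le2\|F\|^2.\tag{7}$$
We identify functions on $\mathbb T$ with functions of $Y$. The operator $Q$ fixes such functions and commutes with multiplication by them. So $K$ can be used in place of $TP$ to compute the finite-dimensional distributions of $\{Y_n\}$. The law $m_d$ of $Y_0$ converges weakly to $m$.

**Lemma 5.** *For each $F\in L^2(\Pi)$ there is $\psi\in H^1(\mathbb T)$ with*
$$\int(\psi')^2dy\le Cd\,\mathcal E(F),\qquad\|F-\psi\|^2\le C\,\mathcal E(F).$$

*Proof.* Let $\bar F=\mathbf E(F\mid Y)$. By (A2) and (7), $\|F-\bar F\|^2\le\mathcal E(F)/\gamma$. Hence
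$$\mathbf E\big(\bar F(Y_1)-\bar F(Y_0)\big)^2=2\mathcal E(\bar F)\le C\mathcal E(F).$$

Divide the support of $m_d$ into cells. For the ladder, these are its single points. For overrelaxation, cut each edge into segments of length between $d^{-1/2}$ and $2d^{-1/2}$. Every cell has mass of order $d^{-1/2}$.

Let $A'$ be the cell adjacent to a cell $A$ on its hot side. Given $Y_0\in A$, we have $|U_\beta|\le C$ with probability at least $1/2$. On that event, (3) and (4) show that the chain moves to $A'$ with probability at least $c$ for the ladder. For overrelaxation, it moves to each point of $A'$ with density at least $c\sqrt d$. So on $A\times A'$, the law of $(Y_0,Y_1)$ dominates $c\sqrt d\;m_d\otimes m_d$.

Write $\bar F_A$ and $\operatorname{Var}_A\bar F$ for the conditional mean and variance on $A$. It follows that
$$\sum_{A}\Big[\operatorname{Var}_A\bar F+\operatorname{Var}_{A'}\bar F+(\bar F_A-\bar F_{A'})^2\Big]\le C\sqrt d\,\mathcal E(F).$$
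Let $\psi$ equal $\bar F_A$ at the coldest point of each cell $A$. Interpolate linearly, taking $\psi$ constant on the hottest cell. The last display gives both bounds. ∎

Let $\mathcal C$ be the set of continuous functions on $\mathbb T$ that are $C^1$ on each edge and constant near the junction and near each end. This set is dense in $H^1(\mathbb T)$. The next lemma shows that $K^j\varphi$ is an approximate corrector for $\varphi\in\mathcal C$.

**Lemma 6.** *Let $d\,\mathcal E(F_d)$ be bounded. Suppose that the functions $\psi_d$ supplied by Lemma 5 converge weakly in $H^1$ to $\psi$. Then for $\varphi\in\mathcal C$,*
$$\lim_{j\to\infty}\limsup_{d\to\infty}\big|d\,\mathcal E(K^j\varphi,F_d)-\mathcal D(\varphi,\psi)\big|=0,\qquad \lim_{j\to\infty}\lim_{d\to\infty}d\,\mathcal E(K^j\varphi)=\mathcal D(\varphi).\tag{8}$$
*Also $\liminf_d d\,\mathcal E(F_d)\ge\mathcal D(\psi)$, and $\|K^j\varphi-\varphi\|=O(d^{-1/2})$ for each $j$.*

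*Proof.* We first show that, for fixed $j$,
$$d\langle\varphi,(1-K^j)\psi_d\rangle=\frac d2\,\mathbf E\big[(\varphi(Y_j)-\varphi(Y_0))(\psi_d(Y_j)-\psi_d(Y_0))\big]\to\frac12\int\frac{v_j}I\,\varphi'\psi'\,dm.\tag{9}$$
By Lemma 5 and (7), $\mathcal E(\psi_d)=O(1/d)$. So $\psi_d(Y_j)-\psi_d(Y_0)$ is $O(d^{-1/2})$ in $L^2$. By (4), each $\beta_i-\beta_{i-1}$ is $O(d^{-1/2})$ in $L^4$, and hence so is $\varphi(Y_j)-\varphi(Y_0)$.

Let $A$ be the event that $|\beta_i-\beta_{i-1}|\le L/\sqrt d$ for all $i\le j$. By Hölder's and Markov's inequalities, its complement contributes $O(1/L)$ to (9). On $A$, for large $d$, the product in (9) vanishes unless the path stays within one edge. So $A$ contributes $\frac12\int k_d\,\psi_d'\,dy$, where
$$k_d(y)=d\,\mathbf E\big[(\varphi(Y_j)-\varphi(Y_0))\operatorname{sgn}(\beta_j-\beta_0);\ A,\ y\text{ lies between }Y_0\text{ and }Y_j\big].$$
The functions $k_d$ are uniformly bounded, since only starting points within $jL/\sqrt d$ of $y$ contribute.

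To find their limit, measure temperature near $y$ in units of $1/\sqrt{dI}$, and apply Lemma 3 at each starting point. The starting points have mass $(m(y)+o(1))/\sqrt{dI}$ per unit length. Those from which a displacement $S_j$ crosses $y$ have total length $|S_j|$. For the ladder, there are exactly $|S_j|/\delta$ such levels, each counting for length $\delta$. The signed increment of $\varphi$ is $(\varphi'(y)+o(1))|S_j|/\sqrt{dI}$. So for almost every $y$,
$$k_d(y)\to\frac{m(y)\varphi'(y)}{I}\;\mathbf E\Big[S_j^2;\ \max_{i\le j}|\Delta_i|\le L\sqrt I\Big].$$
By bounded convergence this holds in $L^2(dy)$, so we may pair it with the weak convergence of $\psi_d'$. Letting $L\to\infty$ proves (9).

The same argument applies with $\psi_d=\varphi$. Call the resulting limit $a_j$. By Lemma 4, $a_{j+1}-a_j\to\mathcal D(\varphi)$. Now
$$d\,\mathcal E(K^j\varphi)\to a_{2j+1}-a_{2j},\qquad d\,\|(1-K)K^j\varphi\|^2\to2a_{2j+1}-a_{2j}-a_{2j+2}.$$
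The first limit gives the second half of (8). The second limit tends to $0$ as $j\to\infty$. Since $d\|F_d-\psi_d\|^2$ is bounded, we may therefore replace $F_d$ by $\psi_d$ in the first half of (8). That half then follows by subtracting (9) for $j$ from (9) for $j+1$.

Next, $\mathcal E(F_d)\ge2\mathcal E(K^j\varphi,F_d)-\mathcal E(K^j\varphi)$. So $\liminf d\,\mathcal E(F_d)\ge2\mathcal D(\varphi,\psi)-\mathcal D(\varphi)$, and we let $\varphi\to\psi$. Finally, $\|K^j\varphi-\varphi\|\le j\sqrt{2\mathcal E(\varphi)}=O(d^{-1/2})$. ∎

Our last lemma does not require $T$ to be reversible. We will use it again in Section 4.

**Lemma 7.** *Consider a stationary chain that alternates steps $Z_{n-1}\to Z_{n-1}'\to Z_n$. Suppose that both steps preserve the stationary law, that the first leaves a bounded function $G$ unchanged, and that the second has a reversible, nonnegative definite kernel $P$. Put $R=(1+P)^{-1}G$ and*
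$$D_n=R(Z_n)-PR(Z'_{n-1}),\qquad\hat D_n=R(Z'_{n-1})-PR(Z_n).$$
*Then $G(Z_n)-G(Z_{n-1})=D_n-\hat D_n$. The $D_n$ are martingale differences, and the $\hat D_n$ are reversed martingale differences. Both have variance*
$$\mathcal F(G):=\langle G,(1-P)(1+P)^{-1}G\rangle.$$
*Moreover, for every centred $f\in L^2$,*
$$\liminf_{n\to\infty}\frac1n\operatorname{Var}\Big(\sum_{i=1}^nf(Z_i)\Big)\ge\frac{\langle f,G\rangle^2}{\mathcal F(G)}.\tag{10}$$

*Proof.* The identity follows from $R+PR=G$. Clearly $D_n$ has conditional mean zero given the path up to $Z'_{n-1}$. By reversibility of $P$, $\hat D_n$ has conditional mean zero given the path from $Z_n$ onwards. Both variances equal $\langle R,(1-P^2)R\rangle=\mathcal F(G)$.

For $1\le i\le n$, the variable $f(Z_i)$ is orthogonal to $D_k$ when $k>i$, and to $\hat D_k$ when $k\le i$. Hence
$$\mathbf E\Big[f(Z_i)\sum_{k\le n}D_k\Big]=\mathbf E\big[f(Z_i)(G(Z_i)-G(Z_0))\big].$$
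Summing over $i$ and applying Cauchy–Schwarz,
$$n|\langle f,G\rangle|\le\Big\|\sum_{i\le n}f(Z_i)\Big\|\,\Big(\sqrt{n\mathcal F(G)}+\|G\|\Big).$$
This gives (10). ∎

*Proof of Theorem 1.* The assertions about $s$ follow from Lemma 4.

We begin with (b), and write $f=f_d$. By Lemma 5, $1-K$ is invertible on centred functions. Since $(TP)^n=TQK^{n-1}Q$,
$$\operatorname{AV}(f)=\|f\|^2+2\langle QTf,(1-K)^{-1}Qf\rangle.\tag{11}$$
Consider
$$\Gamma_d:=\frac1d\langle Qf,(1-K)^{-1}Qf\rangle=\sup_F\big\{2\langle Qf,F\rangle-d\,\mathcal E(F)\big\}.$$
Taking $F=K^j\varphi$, and using Lemma 6 with $\|f\|=o(\sqrt d)$, gives $\liminf\Gamma_d\ge2\nu(\varphi)-\mathcal D(\varphi)$ for every $\varphi\in\mathcal C$.

For the opposite bound, Lemma 5 and admissibility give $|\langle Qf,F\rangle|\le C\sqrt{d\,\mathcal E(F)}$. So the maximisers $F_d$ have $d\,\mathcal E(F_d)$ bounded. After subtracting constants, every subsequence has a further subsequence along which $\psi_d\to\psi$ uniformly and weakly in $H^1$. Along it, $\langle Qf,F_d\rangle\to\nu(\psi)$ and $\liminf d\,\mathcal E(F_d)\ge\mathcal D(\psi)$. Since $\nu(\psi)=\int\psi'N_\nu\,dy$, we conclude that
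$$\Gamma_d\to\sup_{\psi}\{2\nu(\psi)-\mathcal D(\psi)\}=\tfrac12V(\nu;s,w).$$

By (7), $|\langle Q(1-T)f,F\rangle|\le\sqrt{2\mathcal E(F)}\,\|f\|$ for every $F$. So replacing $QTf$ by $Qf$ changes (11) by $O(\|f\|\sqrt{d\,\Gamma_d})=o(d)$. This proves (b).

For (a), let $\mathcal A_d=d(1-K)$, and let $\mathcal A$ be the nonnegative operator associated with $\mathcal D$. Given $g\in C(\mathbb T)$, put $F_d=(1+\mathcal A_d)^{-1}g$. Then $\|F_d\|$ and $d\,\mathcal E(F_d)$ are bounded. Pair the resolvent equation with $K^j\varphi$ and apply Lemma 6. Any subsequential limit $\psi$ of $\psi_d$ then satisfies
$$m(\psi\varphi)+\mathcal D(\psi,\varphi)=m(g\varphi),\qquad\varphi\in\mathcal C.$$
Hence $\|F_d-(1+\mathcal A)^{-1}g\|\to0$.

The limit is again continuous, so the argument extends to polynomials in the resolvent. By polynomial approximation, $\|e^{-t\mathcal A_d}g-e^{-t\mathcal A}g\|\to0$, and the spectral measures of $g$ under $\mathcal A_d$ are tight. Tightness lets us replace $e^{-t\mathcal A_d}$ by $K^{\lfloor dt\rfloor}=(1-\mathcal A_d/d)^{\lfloor dt\rfloor}$. Since $e^{-t\mathcal A}g$ is continuous, iterating gives convergence of the finite-dimensional distributions.

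It remains to prove tightness of the paths. Let $\varphi$ be Lipschitz on $\mathbb T$, and put $G(x)=\varphi(Y(\hat\beta(x),x))$. Temperature moves leave $G$ unchanged, and $\|G-\varphi(Y)\|_4\le C/\sqrt d$ by (4).

The operator $F\mapsto P^j(F-\mathbf E(F\mid Y))$ has norm at most $(1-\gamma)^j$ on $L^2$, and at most $2$ on $L^\infty$. By interpolation its $L^4$ norms are summable in $j$. Expanding $(1+P)^{-1}$ gives $\|R-\mathbf E(R\mid Y)\|_4\le C/\sqrt d$. Subtracting a function of $Y$ from $R$ does not change $D_n$ or $\hat D_n$, so both are $O(d^{-1/2})$ in $L^4$. Burkholder's inequality now yields
$$\mathbf E\big(\varphi(Y_n)-\varphi(Y_0)\big)^4\le Cn^2/d^2,\qquad n\ge1.$$
Finitely many such $\varphi$ embed $\mathbb T$ in a Euclidean space, so Kolmogorov's criterion completes the proof. ∎

## 3. Comparison of temperature ladders

By (2), increasing $s$ at fixed $w$ reduces every limiting variance. We now bound $s$ in terms of $\tau$ alone.

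Let $b_k$ be the coefficients of $b$ in the orthonormal Hermite basis, and put
$$\kappa=\frac1{b_1^2}\sum_{k\ge1}\frac{b_k^2}k.$$
This number depends on $\bar T$, but not on the local move. The function $h(\delta)$ is largest at $\delta_*\doteq2.3812$, where $h(\delta_*)\doteq1.3257$. The corresponding limiting acceptance rate is $2\Phi(-\delta_*/2)\doteq0.234$. We call the choice $\ell=\delta_*/\sqrt I$ the *0.234 ladder*, and write $s_*$ for its speed.

**Theorem 8.** *Assume (A1)–(A3).*

*(a) At every interior point,*
$$\frac1h+\frac{\tau-1}4\le\frac1s\le\frac1h+\kappa\,\frac{\tau-1}4.\tag{12}$$
*For overrelaxation $\kappa=1$, so equality holds.*

*(b) We have $\kappa(\delta_*)<1.016$. Consequently, if $s$ is the speed of any other ladder, then for all $w$ and $\nu$,*
$$V(\nu;s_*,w)\le1.016\,V(\nu;s,w).$$

*(c) No acceptance rate is exactly optimal for all local moves. For each $\delta>0$, there is an example in which some smaller spacing has strictly greater speed.*

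### 3.1. Proof of Theorem 8

(a) Put
$$a=\frac{\tau-1}2=\int\frac r{1-r}\,\mu_y(dr).$$
In (5), take $F=-t\,\omega(\sqrt r/(1-r))$ for a constant $t$. Then $\nabla\bar QF=-ta\Delta$ and $\langle F,(1-\bar P)F\rangle=t^2a$. So $s\le h(1-ta)^2+2t^2a$. Minimising over $t$ gives $1/s\ge1/h+a/2$.

For the other bound, Jensen's inequality gives $\rho(j)^k\le\rho(jk)$. Since $\rho$ is nonincreasing, $\sum_{j\ge1}\rho(jk)\le a/k$. Mehler's formula therefore gives
$$B=\sum_{k\ge1}b_k^2\sum_{j\ge1}\rho(j)^k\le a\,\kappa\,b_1^2.$$
By reversibility, $b_1=\mathbf E(U\Delta)=-h/2$. Now (6) gives the upper bound in (12). For overrelaxation $b$ is linear, so $\kappa=1$.

(b) For the ladder,
$$b=\frac\delta2(\alpha_+-\alpha_-),\qquad\alpha_\pm(U)=1\wedge e^{\mp\delta U-\delta^2/2}.$$
In particular $b$ is odd. Write $\alpha=2\Phi(-\delta/2)$. Splitting the Gaussian integrals at $\pm\delta/2$ gives
$$\frac{\|b\|^2}{b_1^2}=\frac{\alpha+(2e^{\delta^2}-4)\Phi(-3\delta/2)-2(1-\alpha)e^{-\delta^2}}{\delta^2\alpha^2}.$$
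At $\delta_*$ we have $\alpha\doteq0.23381$, $e^{\delta^2}\doteq290.07$ and $\Phi(-3\delta/2)\doteq1.7727\times10^{-4}$. The ratio is $0.33066/0.30997<1.067$.

We also need $b_3$. The probability density $\alpha_+\Phi'/\alpha$ is symmetric about $-z$, where $z=\delta/2$, and has variance $1+z^2-z\Phi'(z)/\Phi(-z)$. The equation $h'(\delta_*)=0$ says that $z\Phi'(z)=2\Phi(-z)$, so at $\delta_*$ this variance is $z^2-1$. The means of $U$ and $U^3-3U$ under this density are then $-z$ and $-z(4z^2-6)$. Hence
$$\frac{b_3^2}{b_1^2}=\frac{(\delta_*^2-6)^2}6<0.0182.$$
All remaining terms have $k\ge5$, so
$$\kappa(\delta_*)\le1+\frac{0.067}5+\Big(\frac13-\frac15\Big)0.0182<1.016.$$
For any other ladder, $h\le h(\delta_*)$. The two sides of (12) then give $1/s_*\le1.016/s$ pointwise, and we apply (2).

(c) Let $\lambda$ be standard Gaussian measure on $\mathbb R^d$, and let $H=\sum_ix_i$. Let $P_\beta$ be the Gaussian autoregression with coefficient $r\in(0,1)$. Then $\rho(j)=r^j$ and $\tau=(1+r)/(1-r)$.

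Put $G(U)=-U+t\frac\delta{2\pi}\sin(2\pi U/\delta)$. By periodicity, $\Delta+\nabla G=0$. The Hermite coefficients $G_k$ decay faster than geometrically, so we may take $F=\bar Q^{-1}G$ in (5). This gives $s\le2\sum_k(r^{-k}-1)G_k^2$, and hence
$$\limsup_{r\uparrow1}\frac{\tau s}4\le\sum_kkG_k^2=\mathbf E\big(1-t\cos(2\pi U/\delta)\big)^2.$$
The right side is less than $1$ for small $t>0$, because $\mathbf E\cos(2\pi U/\delta)>0$.

For a spacing $\delta'$, on the other hand, (12) gives $\liminf_{r\uparrow1}\tau s/4\ge1/\kappa(\delta')$. As $\delta'\to0$ we have $b/\delta'^2\to-U/2$ in $L^2$, so $\kappa(\delta')\to1$. Choosing $\delta'$ small and then $r$ close to $1$ proves (c). ∎

## 4. Comparison with all tempering algorithms

We now allow any temperature move. A *tempering algorithm* is a stationary Markov chain on triples $(\beta,x,z)$, where $z$ is an auxiliary variable such as a direction of travel. The law $W_d$ of $\beta$ on $[\chi,1]$ is arbitrary, and given $(\beta,z)$ the state $x$ has law $\pi_\beta$.

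Each iteration first updates $(\beta,z)$ by any rule that preserves the stationary law, and then applies $P_\beta$ to $x$. The rule may depend on $x$, may be non-reversible, and may consist of many steps. We interpret $\operatorname{AV}$ as a lower limit if necessary.

**Theorem 9.** *Assume (A1)–(A3). For any tempering algorithms with $W_d\to w(\beta)\,d\beta$ weakly, and any admissible sequence with profile $\nu$,*
$$\liminf_{d\to\infty}\frac{\operatorname{AV}(f_d)}d\ge V(\nu;4/\tau,w).$$
*The limiting variance for overrelaxation tends to this bound as $\theta\uparrow1$, for every $\nu$.*

When mixing is instantaneous, the best possible speed is therefore $4$. This compares with $1.33$ for the 0.234 ladder, $1.89$ for its non-reversible counterpart [18], and $2$ for $\theta=0$.

We can also optimise $W_d$. In applications the quantity of interest is $\pi_1(g)$, for some $g=g_d$ which we take to be uniformly bounded. Put $\bar g=g-\pi_1(g)$, and suppose that $\pi_1(\bar g\,\mathbf 1_{\mathcal X_e})\to\nu_e$, with the $\nu_e$ not all zero.

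On a ladder, one averages $g$ over the visits to $\beta=1$. The asymptotic variance of this ratio estimator is that of
$$f_d=\bar g\,\mathbf 1\{\beta=1\}/W_d(\{1\}).$$
With a continuous temperature, one uses instead the window $\beta\ge1-d^{-1/2}$, with importance weights $d\pi_1/d\pi_\beta$. For the algorithms of Section 2, $\Pi(f_d^2)=O(\sqrt d)$ in both cases. So $f_d$ is admissible, and its profile has mass $\nu_e$ at each leaf $(e,1)$. We call any admissible sequence with this profile a *cold estimator*. Define
$$\Lambda(\beta)=\Big(I(\beta)\sum_{e=1}^q\frac{\nu_e^2\,\tau(e,\beta)}{p_e(\beta)}\Big)^{1/2},\qquad\mathcal L=\int_{\beta_c}^1\Lambda(\beta)\,d\beta.$$

By *parallel tempering* we mean a stationary chain of $N_d$ replicas at arbitrary fixed temperatures in $[\chi,1]$, one of which is $1$. Its stationary law is the product of the corresponding $\pi_\beta$, and possibly of the law of an auxiliary variable. Each iteration permutes the replicas and updates the auxiliary variable by any rule preserving this law. It then applies the local moves independently. This includes the non-reversible algorithm of [22].

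**Theorem 10.** *Assume (A1)–(A3).*

*(a) For any tempering algorithms, with any $W_d$, every cold estimator satisfies $\liminf\operatorname{AV}(f_d)/d\ge\mathcal L^2$.*

*(b) For parallel tempering, the average of $g$ over the cold replica satisfies $\liminf N_d\operatorname{AV}/d\ge\mathcal L^2$. Thus the same bound holds per local move.*

*(c) For overrelaxation, the infimum over $\theta$ and $w$ of $\lim\operatorname{AV}(f_d)/d$ equals $\mathcal L^2$.*

*(d) For the 0.234 ladder, the infimum over $w$ is at most $(1.02+2/\tau_0)\mathcal L^2$, where $\tau_0$ is the infimum of $\tau$ on the branches.*

**Remark.** Suppose that the $p_e$ are constant, and that $\tau$ is the same on all branches. Then $\mathcal L^2$ is the between-mode variance of $g$, multiplied by $\big(\int_{\beta_c}^1\sqrt{I\tau}\,d\beta\big)^2$. Up to normalisation, this integral is the thermodynamic length of [20].

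### 4.1. Proof of Theorems 9 and 10

We apply (10) to a function of $x$ alone, since no temperature move can change such a function. To get the sharp constant, we build it from an estimator of the temperature that the local move changes as slowly as possible.

Write $\mathcal F_y$ for the form $\mathcal F$ of Lemma 7, computed for $P_\beta$ on $L^2(\pi_y)$. The seminorm $\sqrt{\mathcal F_y}$ vanishes on constants and is bounded by the $L^2(\pi_y)$ norm.

**Lemma 11.** *For $\varphi\in\mathcal C$ and $\varepsilon>0$, there are bounded functions $G=G_d$ on $\mathcal X$ such that, for large $d$ and all $y\in\mathbb T$,*
$$\|G-\varphi(y)\|_{L^2(\pi_y)}\le\frac C{\sqrt d},\qquad d\,\mathcal F_y(G)\le\frac{\varphi'(y)^2}{I(\beta)\tau(y)}+\varepsilon.$$

*Proof.* Fix an integer $J$ and a constant $L\ge1$. For interior $y=(e,\beta)$, put
$$\Psi_y=\frac1{\tau_J(y)}\Big(U_\beta+2\sum_{j=1}^JP_\beta^jU_\beta\Big),\qquad\tau_J(y)=1+2\sum_{j=1}^J\rho_y(j).$$
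Let $\bar\beta(x)$ be a point of $[\chi,1]\cap d^{-1/2}\mathbb Z$ nearest to $\hat\beta(x)$, and let $\bar y=Y(\bar\beta(x),x)$. Writing $[\,\cdot\,]_L$ for truncation to $[-L,L]$, define
$$G(x)=\varphi(\bar y)-\frac{\varphi'(\bar y)}{\sqrt{dI(\bar\beta)}}\,\big[\Psi_{\bar y}(x)\big]_L.$$
The second term is taken to be zero where $\varphi'(\bar y)=0$. By (4), for $x\in\mathcal X_e$,
$$\sqrt d\,|G(x)-\varphi(y)|\le C(L+|U_\beta(x)|).\tag{13}$$
This gives the first bound.

By compactness, it suffices to check the second bound along sequences $y_d=(e,\beta)\to y$, where $\beta$ now depends on $d$. If $y$ is not interior, then $\varphi$ is constant near $y$. So $G=\varphi(y_d)$ unless $|U_\beta|\ge c\sqrt d$, and (13) gives $d\,\mathcal F_{y_d}(G)\to0$.

Suppose that $y$ is interior. Let $\beta'$ be deterministic, with $\sqrt{dI}(\beta'-\beta)\to\Delta$. We claim that
$$P_{\beta'}^jU_{\beta'}-P_\beta^jU_\beta\to\Delta\rho(j)\quad\text{in }L^2(\pi_{y_d}).\tag{14}$$
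Call the two terms on the left $A'$ and $A$. Apply Lemma 2 to schedules that start at $\beta$ and switch to $\beta'$ at most once, and use reversibility. Under $\pi_{y_d}$, this gives
$$\mathbf EA\to0,\qquad\mathbf EA'\to\Delta\rho(j),\qquad\mathbf EA^2\to\rho(2j),\qquad\mathbf EAA'\to\rho(2j).$$
For the remaining moment, use the stationary chain at $(e,\beta')$ together with (3):
$$\mathbf EA'^2=\mathbf E\Big[\frac{d\pi_{(e,\beta)}}{d\pi_{(e,\beta')}}(X_j)\,U_{\beta'}(X_0)\,U_{\beta'}(X_{2j})\Big]\to\mathbf E\big[e^{\Delta\xi_j-\Delta^2/2}\xi_0\xi_{2j}\big]=\rho(2j)+\Delta^2\rho(j)^2.$$
These five limits prove (14). Summing over $j$ gives $\Psi_{(e,\beta')}-\Psi_{y_d}\to\Delta$ in $L^2(\pi_{y_d})$.

Now put $\Delta(x)=\sqrt{dI}(\bar\beta(x)-\beta)$. This variable is bounded in $L^4(\pi_{y_d})$, and it has a bounded number of possible values in each bounded interval. Applying the preceding limit to each such value gives
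$$\sqrt{dI}\,\big(G-\varphi(y_d)\big)=\varphi'(y)\Big(\Delta(x)-\big[\Psi_{y_d}+\Delta(x)\big]_L\Big)+o(1)$$
in probability. By (13), this also holds in $L^2$.

Since $\|\Psi_{y_d}\|_4\le C_J$, removing the truncation costs at most $C_J/L$ in $L^2$. After its removal, the right side is $-\varphi'(y)\Psi_{y_d}+o(1)$. By convergence of the spectral measures,
$$\mathcal F_{y_d}(\Psi_{y_d})\to\frac1{\tau_J^2}\int\frac{1-r}{1+r}\Big(1+2\sum_{j=1}^Jr^j\Big)^2\mu_y(dr).$$
As $J\to\infty$, this tends uniformly in $y$ to
$$\frac1{\tau^2}\int\frac{1+r}{1-r}\,\mu_y(dr)=\frac1\tau.$$
Choosing first $J$ and then $L$ large completes the proof. ∎

*Proof of Theorem 9.* Take $G$ from Lemma 11. Since $\|f_d\|=o(\sqrt d)$, we have $\langle f_d,G\rangle\to\nu(\varphi)$. Also $\mathcal F(G)=\int\mathcal F_y(G)\,m_d(dy)$. Applying (10) and letting $\varepsilon\to0$ gives
$$\liminf_d\frac{\operatorname{AV}(f_d)}d\ge\frac{\nu(\varphi)^2}{\limsup_d\int(\varphi')^2/(I\tau)\,dm_d}.\tag{15}$$
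This holds for arbitrary $W_d$. If $W_d\to w(\beta)\,d\beta$, then $m_d\to m$. The supremum of the right side over $\varphi\in\mathcal C$ is then
$$\int\frac{I\tau N_\nu^2}m\,dy=V(\nu;4/\tau,w).$$
For overrelaxation, Theorem 8(a) gives $4/s=\tau-1+2/(1+\theta)$. This tends to $\tau$ as $\theta\uparrow1$. ∎

*Proof of Theorem 10.* (a) Let $\eta:(\beta_c,1)\to[0,1]$ be continuous with compact support. Let $\varphi=0$ on the trunk, and on branch $e$ let
$$\varphi'=\frac{\eta\,\nu_e\,I\tau}{p_e\Lambda}.$$
Then $\nu(\varphi)=\int\eta\Lambda\,d\beta$. By (A1),
$$\int\frac{(\varphi')^2}{I\tau}\,dm_d=\int\eta^2\,dW_d+o(1)\le1+o(1).$$
Apply (15), and let $\eta\uparrow1$.

(b) Use the same $\varphi$. Apply Lemma 7 to the sum $\sum_kG(x_k)$ over all replicas, which permutations leave unchanged. By independence, its $\mathcal F$-value is the sum of the single-replica values. This is at most $N_d(1+\varepsilon+o(1))/d$. Its covariance with $g$ at the cold replica is $\pi_1(\bar gG)$, which tends to $\nu(\varphi)$. Now apply (10), and let $\varepsilon\to0$ and $\eta\uparrow1$.

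(c) For a cold estimator,
$$V(\nu;4/\tau,w)=\int_{\beta_c}^1\frac{\Lambda^2}w\,d\beta.$$
The infimum over $w$ is $\mathcal L^2$. It is approached by taking $w$ nearly proportional to $\Lambda$ on $(\beta_c,1]$, and small on the trunk. Now use Theorem 9.

(d) By Theorem 8,
$$\frac4{s_*}\le\frac4{h(\delta_*)}+1.016(\tau-1)\le1.016\,\tau+2.002\le\Big(1.02+\frac2{\tau_0}\Big)\tau$$
on the branches. Choose $w$ as in (c). ∎

## 5. Examples

We now verify the assumptions. In the last example, a *sweep* is defined as follows. Colour the sites with a bounded number of colours, so that sites of the same colour do not interact. Resample the colour classes in order from their conditional distributions, and then again in reverse order.

**Proposition 12.** *Assumptions (A1)–(A3) hold in the following cases.*

*(i) The targets are arbitrary subject to (A1), and the local move draws exactly from $\pi_y$.*

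*(ii) We have $q=1$, and $\pi_\beta$ is the $d$-fold product of a fixed exponential family with nonconstant energy, defined on a neighbourhood of $[\chi,1]$. The coordinates are updated independently by a fixed family of reversible, nonnegative definite kernels with gaps at least $\gamma$. For each starting point, these kernels are continuous in $\beta$ in total variation.*

*(iii) We have $q=1$, $\lambda$ is a product probability measure on $d$ sites of a fixed lattice $\mathbb Z^k$, and $H=\sum_vH_v$. The $H_v$ are uniformly bounded, and each depends on the sites within a fixed distance of $v$. The local move is a sweep. Uniformly in $d$, and in $\beta$ in a neighbourhood of $[\chi,1]$,*
$$\operatorname{Var}_{\pi_\beta}(H)\ge cd,\qquad\operatorname{Var}_{\pi_\beta}(F)\le C\sum_v\|F-E_vF\|^2\quad\text{for all }F,\tag{16}$$
*where $E_v$ is conditional expectation given all sites but $v$. In this case the assumptions hold along a further subsequence of any subsequence of dimensions.*

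Condition (16) holds for the nearest-neighbour ferromagnetic Ising model in boxes, throughout the high-temperature phase. The Poincaré inequality follows from the uniform logarithmic Sobolev inequality of [4]. The variance bound follows by conditioning on one of the two sublattices.

To obtain multimodal examples from (ii) or (iii), take $q$ copies of the space and add a constant $c_e$ to the energy on copy $e$. Resample the label during the local move when $\beta\le\beta_c$. Then $p_e\propto e^{-\beta c_e}$, and the assumptions are inherited. For $\beta>\beta_c$, different local moves may be used in different modes.

*Proof.* In case (i) the energies are independent, and (3) shows that each is asymptotically Gaussian.

In case (ii), the gap and nonnegativity pass to tensor products. The vector of energies in (A3) is a sum of $d$ independent, identically distributed vectors. Their common law converges in total variation to the law for a constant schedule. Their fourth moments are bounded, by the $L^p$ argument in Lemma 2. Lyapunov's central limit theorem gives (A3).

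In case (iii), $P_\beta=\mathsf B^*\mathsf B$, where $\mathsf B$ is the ordered product of the projections $E_v$. So $P_\beta$ is reversible and nonnegative definite.

The gap comes from the detectability lemma [2], whose proof is short. Let $F_u$ be the function obtained from $F$ just before $E_u$ is applied. The operator $1-E_v$ annihilates the function obtained just after $E_v$ is applied. It also commutes with $E_u$, except for boundedly many $u$ near $v$. Therefore
$$\|(1-E_v)\mathsf BF\|\le\sum_{u\text{ near }v}\|(1-E_u)F_u\|.$$
Square, sum over $v$, and use $\sum_u\|(1-E_u)F_u\|^2=\|F\|^2-\|\mathsf BF\|^2$. For centred $F$, (16) then gives $\|\mathsf BF\|^2\le C(\|F\|^2-\|\mathsf BF\|^2)$. This proves (A2).

A sweep can be generated from independent random variables attached to the sites, and it propagates information only a bounded distance. Suppose that bounded functions $F,F'$ depend on sets of sites at distance $D$. For $j\le cD$, their values after $j$ sweeps are conditionally independent given the initial state. So under $\pi_\beta$,
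$$|\operatorname{Cov}(F,F')|=|\operatorname{Cov}(P_\beta^jF,P_\beta^jF')|\le Ce^{-cD}\|F\|_\infty\|F'\|_\infty.$$
For any schedule of fixed length, conditioning on $X_0$ extends this bound to products of the variables $H_v(X_i)$.

Any $l$ sites of diameter $D$ split into two groups at distance at least $D/l$. A joint cumulant is a polynomial in the moments, and it vanishes when the moments factorise across two groups. So the order-$l$ joint cumulants of the $H_v(X_i)$ decay exponentially in $D$. Summing over sites, every joint cumulant of order at least two of the $H(X_i)$ is $O(d)$. This gives asymptotic normality whenever the normalised covariances converge.

Finally, each $\operatorname{Cov}(H_u(X_i),H_v(X_j))$ is Lipschitz in the schedule, with a constant depending on $|u-v|$ but not on $d$. For the initial temperature, the derivative of each moment is a summable series of covariances. For later temperatures, only boundedly many single-site updates matter, and each is Lipschitz in total variation.

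Together with the exponential decay, this shows that $d^{-1}\operatorname{Cov}(H(X_i),H(X_j))$ is bounded and equicontinuous in the schedule. By the Arzelà–Ascoli theorem and a diagonal argument, all these functions converge uniformly along a subsequence. On constant schedules they depend on $i$ and $j$ only through $|i-j|$. This gives (A1) and (A3). ∎

## 6. Discussion

Our results separate two tuning problems. The spacing of a ladder can be chosen from the acceptance rate alone, since 0.234 costs at most 1.6% in limiting variance. The weights should depend on the local move, through $\sqrt{I\tau}$. Equal weights on the 0.234 ladder ignore $\tau$, and can be inefficient when it varies with the temperature.

The results also limit what any new temperature move can achieve. When mixing is instantaneous, overrelaxation gains a factor of about three over the 0.234 ladder. When $\tau\ge20$, no temperature move gains a factor of more than $1.12$, and neither does parallel tempering per local move. Larger gains require better local moves, a different path of distributions, or moves that change $x$ together with $\beta$.

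Our assumptions retain some idealisations. As in [19], the modes are completely separated over part of the temperature range. The uniform gap in (A2) excludes critical slowing down, and (A1) excludes temperatures at which the energy variance per dimension diverges. The local move must be reversible. Finally, for parallel tempering we have proved only the lower bound on the variance. Its exact diffusion limit with imperfect local moves is not determined here.
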